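# A short proof of global existence for a strongly degenerate haptotaxis model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winkler and Surulescu constructed global weak solutions of a haptotaxis system whose diffusion coefficient may vanish on an arbitrary closed set. We give a short proof that uses no parabolic theory and regularizes none of the coefficients. We solve the tissue equation exactly and approximate the logarithm of the cell density by polynomials. The result is an ODE for which the formal entropy computation is rigorous. We also show by an example that one Sobolev condition in the original definition of weak solution must be read locally.

## 1. Introduction

### The theorem

On a bounded open interval $\Omega$, consider

$$
u_t=(du)_{xx}-(duw_x)_x+uf(x,u,w),\qquad w_t=-ug(w),
$$

with $(du)_x-duw_x=0$ on $\partial\Omega$ and initial data $(u_0,w_0)$. As in [WS], assume:

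- $d=d(x)\ge0$ and $a:=\sqrt d\in W^{1,\infty}(\Omega)$.
- $f\in C^1(\bar\Omega\times[0,\infty)^2)$, and $f(x,u,w)\le\rho(w)$ for a nondecreasing function $\rho\ge0$.
- $g\in C^1([0,\infty))$, $g(0)=0$, and $g'>0$ on $[0,M]$ for some $M>\|w_0\|_\infty$.
- $0\le u_0\in C(\bar\Omega)$, $0\le w_0\in W^{1,2}(\Omega)$, and $\int_{\{w_0>0\}}w_{0x}^2/g(w_0)<\infty$.

Write $P=\{x\in\bar\Omega:d(x)>0\}$, $Z=\bar\Omega\setminus P$, and $A_T=A\times(0,T)$ for $A\subset\bar\Omega$.

**Theorem 1** ([WS, Theorem 1.2]). *There are functions $u\ge0$ and $0\le w\le M$ on $\Omega\times(0,\infty)$, with $w$ weakly differentiable in $x$ on $P$, such that for every $T>0$*

$$
u,\ uf(\cdot,u,w)\in L^1(\Omega_T),\qquad \sqrt d\,w_x\in L^\infty(0,T;L^2(P)),\qquad duw_x\in L^1(P_T). \tag{1}
$$

*For every $\varphi\in C_c^\infty(\bar\Omega\times[0,T))$ with $\varphi_x=0$ on $\partial\Omega$, they satisfy*

$$
-\iint_{\Omega_T}u\varphi_t-\int_\Omega u_0\varphi(\cdot,0)
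=\iint_{P_T}\big(du\varphi_{xx}+duw_x\varphi_x\big)+\iint_{\Omega_T}uf(\cdot,u,w)\varphi, \tag{2}
$$

$$
\iint_{\Omega_T}w\varphi_t+\int_\Omega w_0\varphi(\cdot,0)=\iint_{\Omega_T}ug(w)\varphi. \tag{3}
$$

This is a global weak solution in the sense of [WS, Definition 1.1], with one point of notation to settle. That definition writes the Sobolev regularity of $w$ as $L^1_{loc}([0,\infty);W^{1,1}(P))$. The gradient bound actually proved in [WS] is the weighted one in (1). It gives $w\in L^\infty(0,T;W^{1,2}(K))$ for every compact interval $K\subset P$, including $K=\bar\Omega$ when $d$ has no zeros. We therefore read $W^{1,1}(P)$ as $W^{1,1}_{loc}(P)$. This reading is forced: Section 3 shows that the theorem is false if $w_x$ must be integrable, without a weight, over all of $P$.

### Previous work

The only earlier proof of Theorem 1 that I know is the original one, which has nineteen lemmas and corollaries. It makes $d$ smooth and positive, saturates the taxis and absorption terms, lifts $w_0$, and adds a singular diffusion to the equation for $w$, all at coupled rates. It then uses classical quasilinear parabolic theory, semigroup estimates, Gagliardo–Nirenberg interpolation, two applications of the Aubin–Lions lemma, and cutoffs on each component of $P$.

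Later work treats different hypotheses and also passes through classical solutions of nondegenerate problems. Winkler [W] assumes $f=0$ and $\int_\Omega1/d<\infty$, which excludes zeros of $d$ when $\sqrt d$ is Lipschitz. Heihoff [H] treats diffusion tensors in two and three dimensions. He needs a logistic source and a compact embedding that fails if the tensor vanishes on an open set. His approach is extended to a larger system in [MHSS].

### What is new

The main contribution is the proof in Section 2. It has one approximation parameter, one a priori estimate and one strong compactness argument. Positivity of $u$ is built into the approximation. Convergence of $w$ follows from that of $u$, because $w$ is a function of $w_0$ and $\int_0^tu$. A single explicit cutoff handles all of $Z$. The example in Section 3 is also new to my knowledge, and is not used in the proof.

Several ingredients are borrowed:

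- The entropy is due to Corrias, Perthame and Zaag [CPZ]. Its weighted form, its use to control the source term, and the use of the reaction ODE on $Z$ are from [WS].
- Approximation in the entropy variable is an established technique [J, E, BPS]. I recall the added term $\varepsilon\,\partial_t\ln u$ from the theory of reacting mixtures [MPZ].
- Step 4 is an $L^1$ version of Hopf's classical compactness argument for Galerkin approximations.

No result from these works is used. Besides elementary ODE and Sobolev calculus, we need only the following textbook facts.

- An ODE in a Banach space whose right side is Lipschitz on bounded sets has a solution that continues as long as it stays bounded (Picard–Lindelöf).
- On a set of finite measure, a bounded, uniformly integrable sequence in $L^1$ has a weakly convergent subsequence (Dunford–Pettis). If the sequence converges a.e., it converges in $L^1$ (Vitali).
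- Polynomials are dense in $C^0$ and $C^1$ of a compact interval or rectangle (Weierstrass).
- The embedding $W^{1,1}(0,T)\subset L^1(0,T)$ is compact.

## 2. Proof of Theorem 1

Put $L=\|a_x\|_\infty$ and choose $\gamma>0$ with $g'\ge\gamma g$ on $[0,M]$. Constants $C$ depend only on the data and on $T$.

### Step 1. The approximating ODE

Only the values of $g$ on $[0,M]$ matter, so continue $g|_{[0,M]}$ affinely to a $C^1$ function on $\mathbb R$. Let $\Phi\in C^1(\mathbb R^2)$ be the flow defined by

$$
\Phi_s(s,\xi)=-g(\Phi(s,\xi)),\qquad\Phi(0,\xi)=\xi .
$$

For $\xi\ge0$ we have $\Phi\ge0$, and also $\Phi\le\xi$ when $s\ge0$. The solution of $w_t=-ug(w)$ with initial value $w_0$ is $w=\Phi(U,w_0)$, where $U=\int_0^tu$.

Both $\Phi_\xi$ and $g(\Phi)$ solve $y_s=-g'(\Phi)y$. Hence $g(\Phi)=g(\xi)\Phi_\xi$, and $\Phi_\xi$ is Lipschitz in $s$ on bounded sets. Set $q_0=w_{0x}/g(w_0)$ on $\{w_0>0\}$ and $q_0=0$ elsewhere. Since $w_{0x}=0$ a.e. on $\{w_0=0\}$, the chain rule gives, for any $U\in C^1(\bar\Omega)$ and $w=\Phi(U,w_0)$,

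$$
w_x=\Phi_\xi(U,w_0)\big(w_{0x}-g(w_0)U_x\big)=g(w)\,q,\qquad q:=q_0-U_x. \tag{4}
$$

The middle expression shows that $U\mapsto w$ is Lipschitz on bounded sets as a map from $C^1(\bar\Omega)$ to $W^{1,2}(\Omega)$.

For $n\ge1$, choose a polynomial $p_n$ with $|p_n-\ln(u_0+\frac1n)|\le\frac1n$ on $\bar\Omega$. Then $e^{p_n}\to u_0$ uniformly and $|p_n|\le C+\ln n$. Let $V_n$ be the space of polynomials of degree at most $\max(n,\deg p_n)$. For $(\psi,U)\in V_n\times C^1(\bar\Omega)$, define

$$
u=e^\psi,\qquad w=\Phi(U,w_0),\qquad F=uf(\cdot,u,w),\qquad G=au_x+2a_xu-auw_x .
$$

Thus $aG=(du)_x-duw_x$. We solve

$$
\int_\Omega\Big(u+\frac\psi n\Big)_t\phi=\int_\Omega(F\phi-aG\phi_x)\quad\text{for all }\phi\in V_n,\qquad U_t=u, \tag{5}
$$

with $\psi(0)=p_n$ and $U(0)=0$.

In an $L^2$-orthonormal basis $(\phi_i)$ of $V_n$, the matrix multiplying $\psi_t$ is $\big(\int_\Omega(e^\psi+\frac1n)\phi_i\phi_j\big)\ge\frac1n\mathrm{Id}$. So (5) is an ODE in $V_n\times C^1(\bar\Omega)$ whose right side is Lipschitz on bounded sets. It has a maximal solution, along which $u>0$, $U\ge0$, $0\le w\le w_0$ and $w_t=-ug(w)$.

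### Step 2. The entropy estimate

Let $H(u)=u\ln u-u+1\ge0$. By construction, $\phi=\psi=\ln u$ is admissible in (5). It gives

$$
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Big(H(u)+\frac{\psi^2}{2n}\Big)
=\int_\Omega\Big(-\frac{du_x^2}{u}-2aa_xu_x+du_xw_x+F\ln u\Big). \tag{6}
$$

By (4) and $q_t=-u_x$, for a.e. $x$ we have

$$
\partial_t\Big(\frac12g(w)q^2\Big)=-u_xw_x-\frac12ug'(w)g(w)q^2\le-u_xw_x-\frac\gamma2uw_x^2. \tag{7}
$$

Locally in time, these terms are dominated by a multiple of $1+g(w_0)q_0^2\in L^1(\Omega)$. We may therefore multiply (7) by $d$, integrate over $\Omega$, and add the result to (6). The terms $du_xw_x$ cancel.

For the remaining terms, use

$$
|2aa_xu_x|\le\frac{du_x^2}{2u}+2L^2u,\qquad
F\ln u+|F|\ln^+u\le C+2\rho(M)\,u\ln^+u .
$$

The second inequality holds for $u\le1$ because $f$ and $u\ln u$ are bounded there. It holds for $u\ge1$ because $f+|f|\le2\rho(M)$. Since $u+u\ln^+u\le C(1+H(u))$, the functional

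$$
E=\int_\Omega\Big(H(u)+\frac{\psi^2}{2n}+\frac12d\,g(w)q^2\Big)
$$

satisfies

$$
E'+\int_\Omega\Big(\frac{du_x^2}{2u}+\frac\gamma2duw_x^2+|F|\ln^+u\Big)\le C(1+E).
$$

Moreover $E(0)\le C$, and $w_x^2\le g(M)g(w)q^2$ by (4). Gronwall's lemma yields

$$
\sup_{t<T}\int_\Omega\Big(u+u\ln^+u+\frac{\psi^2}{n}+dw_x^2\Big)
+\iint_{\Omega_T}\Big(\frac{du_x^2}{u}+duw_x^2+|F|\ln^+u\Big)\le C \tag{8}
$$

for every finite $T$ up to the maximal existence time, with $C$ independent of $n$.

For fixed $n$, (8) bounds $\psi$ in the finite-dimensional space $V_n$. It therefore also bounds $U=\int_0^te^\psi$ in $C^1(\bar\Omega)$. Hence the solution of (5) is global. From now on we attach the index $n$ to it.

### Step 3. Weak limits

By (8), $\iint_{\Omega_T}G_n^2/u_n\le C$. Let $A\subset\Omega_T$ be measurable and $K>1$. Splitting $A$ according to whether $u_n\le K$, and using Cauchy–Schwarz for $G_n$, we get

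$$
\iint_A(u_n+|F_n|)\le C_K|A|+\frac C{\ln K},\qquad
\iint_A|G_n|\le C\Big(\iint_Au_n\Big)^{1/2}.
$$

Thus $u_n,F_n,G_n$ are bounded in $L^1(\Omega_T)$ and uniformly integrable. Along a diagonal subsequence they converge weakly in every $L^1(\Omega_T)$, to limits that we call $u\ge0$, $F$ and $G$. Also $\psi_n/n\to0$ in $L^2(\Omega_T)$ by (8).

Test (5) with a polynomial $\varphi(x,t)$ that vanishes at $t=T$. Integrating by parts in time and letting $n\to\infty$ gives

$$
-\iint_{\Omega_T}u\varphi_t-\int_\Omega u_0\varphi(\cdot,0)=\iint_{\Omega_T}(F\varphi-aG\varphi_x). \tag{9}
$$

By density, (9) holds for all $\varphi\in C^1(\overline{\Omega_T})$ that vanish at $t=T$.

### Step 4. Strong convergence of $du_n$

Fix a polynomial $\phi(x)$. By (5), the functions $t\mapsto\int_\Omega(u_n+\psi_n/n)\phi$, for $n\ge\deg\phi$, are bounded in $W^{1,1}(0,T)$. Their weak convergence in $L^1(0,T)$ is therefore strong, and so

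$$
\int_\Omega u_n\phi\,dx\to\int_\Omega u\phi\,dx\quad\text{in }L^1(0,T). \tag{10}
$$

Since $u_n$ is bounded in $L^1(\Omega_T)$, (10) extends by uniform approximation to all $\phi\in C(\bar\Omega)$.

Divide $\Omega$ into intervals $I$ of equal length $h$, and choose $0\le\theta_I\in C_c(I)$ with $\int\theta_I=1$. Every $v\in W^{1,1}(\Omega)$ satisfies $\sup_I|v|\le\int_I|v_x|+|\int v\theta_I|$. Hence

$$
\|v\|_{L^1(\Omega)}\le h\|v_x\|_{L^1(\Omega)}+h\sum_I\Big|\int_\Omega v\theta_I\Big| .
$$

Apply this to $v=du_n-du_m$ and integrate in time. By (8) and Cauchy–Schwarz, $(du_n)_x$ is bounded in $L^1(\Omega_T)$. So (10) with $\phi=d\theta_I$ gives

$$
\limsup_{n,m\to\infty}\|du_n-du_m\|_{L^1(\Omega_T)}\le Ch .
$$

As $h$ can be arbitrarily small, $du_n\to du$ in $L^1(\Omega_T)$.

### Step 5. The nonlinear terms on $P$

Along a further diagonal subsequence, $u_n\to u$ a.e. in $P\times(0,\infty)$. By Vitali's theorem, $u_n\to u$ in $L^1(P_T)$. On $P$, define $w=\Phi(\int_0^tu,w_0)$. Since

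$$
|w_n-w|\le g(M)\int_0^t|u_n-u|,
$$

we have $w_n\to w$ in $L^1(P_T)$, and a.e. after another extraction. Vitali's theorem now gives $F=uf(\cdot,u,w)$ on $P_T$.

By (8), $aw_{nx}$ is bounded in $L^\infty(0,T;L^2(P))$, and $a$ has a positive lower bound on each compact subset of $P$. Hence $w$ is weakly differentiable in $x$ on $P$, with $aw_x\in L^\infty(0,T;L^2(P))$ and

$$
aw_{nx}\rightharpoonup aw_x\quad\text{in }L^2(P_T).
$$

We multiply this twice by $\sqrt{u_n}$, which converges strongly to $\sqrt u$ in $L^2(P_T)$. The first product, $a\sqrt{u_n}\,w_{nx}$, converges weakly in $L^1(P_T)$ to $a\sqrt u\,w_x$. It is bounded in $L^2$ by (8), so it also converges weakly in $L^2$. The second multiplication then gives

$$
au_nw_{nx}\rightharpoonup auw_x\quad\text{in }L^1(P_T).
$$

In particular, $duw_x\in L^1(P_T)$.

Now let $\varphi$ be as in the theorem. Multiply $aG_n=(du_n)_x-du_nw_{nx}$ by $\varphi_x$, integrate the first term by parts over $\Omega$, and let $n\to\infty$. Since $d=0$ on $Z$,

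$$
-\iint_{P_T}aG\varphi_x=\iint_{P_T}\big(du\varphi_{xx}+duw_x\varphi_x\big). \tag{11}
$$

### Step 6. The set where $d$ vanishes

Let $\chi_k=1-e^{-ka}$. This function is Lipschitz, so by mollifying it we may use $\chi_k\varphi$ in (9). As $k\to\infty$,

$$
\chi_k\to\mathbf 1_P,\qquad |a\,\chi_{kx}|\le L\,ka\,e^{-ka}\to0,
$$

both boundedly and a.e. Since $G\in L^1(\Omega_T)$, dominated convergence shows that (9) holds with $P$ in place of $\Omega$. By Step 5, this is exactly (2) with every integral restricted to $P$.

On $Z$ we discard the weak limit. For $x\in Z$, define $(u,w)(x,\cdot)$ instead as the solution of

$$
u_t=uf(x,u,w),\qquad w_t=-ug(w),\qquad(u,w)(x,0)=(u_0(x),w_0(x)).
$$

It satisfies $0\le w\le w_0$ and $0\le u\le u_0e^{\rho(M)t}$, so it is global. It is continuous in $(x,t)$ by continuous dependence on parameters. Integration by parts in time gives (2) with every integral restricted to $Z$. Adding the two identities proves (2), and (1) holds as well.

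Finally, for a.e. $x\in\Omega$ the function $w(x,\cdot)$ is locally absolutely continuous, starts at $w_0(x)$, and satisfies $w_t=-ug(w)$. This gives (3). ∎

## 3. Why the Sobolev condition must be local

This section only justifies the reading of [WS, Definition 1.1] adopted above.

**Proposition 2.** *Let $\Omega=(0,1)$, $\ell_i=4^{-i}$, $I_i=(\ell_i,2\ell_i)$ and $P=\bigcup_{i\ge1}I_i$. Take the admissible data*

$$
d(x)=\operatorname{dist}(x,\mathbb R\setminus P)^2,\qquad f=0,\qquad g(w)=w,\qquad u_0=w_0=1 .
$$

*No nonnegative pair $(u,w)$ satisfies, for every $T$, the identities (2) and (3) together with*

$$
u\in L^1(\Omega_T),\qquad w\in L^\infty(\Omega_T)\cap L^1(0,T;W^{1,1}(P)),\qquad duw_x\in L^1(P_T).
$$

*Proof.* Suppose there is such a pair. Put $U=\int_0^tu$, and put $B=-\int_0^tduw_x$ on $P$ and $B=0$ on $Z$. By (3), $w=e^{-U}$. By (2), for a.e. $t$ the distribution

$$
j=(dU)_x+B
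$$

satisfies $j_x=u-1$ in $\Omega$. So $j(\cdot,t)$ is absolutely continuous. It vanishes on the open intervals of $Z$ adjacent to $I_i$, and hence at both ends of $I_i$. Since $j_x=u-1\ge-1$, we conclude that

$$
|j|\le\ell_i\ \text{ on }I_i,\qquad\int_{I_i}u=\ell_i,\qquad\int_{I_i}U=t\ell_i . \tag{12}
$$

Next, $(dU)_x=j-B\in L^1(\Omega)$, so $U(\cdot,t)\in W^{1,1}_{loc}(P)$. With $S=j-d_xU$, we have a.e. on $P\times(0,\infty)$

$$
dU_x=S-B,\qquad B_t=uw\,dU_x=-w_t(S-B).
$$

For a.e. fixed $x$, the second equation reads $(e^{-w}B)_t=(e^{-w})_tS$. Therefore

$$
B(t)=\int_0^tS(s)\kappa(s)\,ds,\qquad\kappa(s):=e^{w(t)}\partial_se^{-w(s)}\ge0,
$$

and $\int_0^t\kappa=1-e^{w(t)-1}\le1-1/e$. It follows that

$$
dU_x=\Big(j-\int_0^tj\kappa\Big)-d_x\Big(U-\int_0^tU\kappa\Big).
$$

On $I_i$, the first bracket has modulus at most $2\ell_i$ by (12). The second is at least $U/e$, because $U$ is nondecreasing in time. Thus

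$$
d\,|U_x|\ge\frac{|d_x|\,U}{e}-2\ell_i\quad\text{a.e. in }I_i\times(0,\infty). \tag{13}
$$

Fix a time $t>4e$ at which the preceding statements hold and $w(\cdot,t)\in W^{1,1}(P)$. Then $\int_{I_i}|w_x|\to0$ as $i\to\infty$. By (12), $U(\cdot,t)$ takes the value $t$ somewhere in each $I_i$, so $\sup_{I_i}|w-e^{-t}|\to0$. Since $U=-\ln w$,

$$
\sup_{I_i}|U-t|\to0,\qquad\int_{I_i}|U_x|\to0 .
$$

On $I_i$ we have $d\le\ell_i^2/4$ and $\int_{I_i}|d_x|=\ell_i^2/2$. Integrating (13) over $I_i$ and dividing by $\ell_i^2$ gives

$$
\frac14\int_{I_i}|U_x|\ge\frac1{2e}\inf_{I_i}U-2 .
$$

Letting $i\to\infty$ yields $t\le4e$, a contradiction. ∎
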